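\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\npar}[1]{\medskip\par\noindent\refstepcounter{equation}%
  \textbf{\theequation.\ \ #1}\ }
\newenvironment{mth}[1]{\npar{#1:}\itshape}{\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof:}\ }
\newcommand{\findemo}{\hfill$\square$\smallskip\par}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Defres}{\mathrm{Defres}}
\newcommand{\Indinf}{\mathrm{Indinf}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\Large\bf An elementary proof of Bouc's presentation}\vspace{2ex}
\centerline{\Large\bf of units of Burnside rings}\vspace{3ex}

{\footnotesize\noindent
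{\bf Abstract:} For a finite group $G$, the unit group $B^\times(G)$ of the
Burnside ring $B(G)$ embeds in $\Hom_\Z(B(G),\F_2)$. A theorem of Bouc
describes the image by one linear equation for each section of $G$ which is
cyclic of order 4 or of odd prime order, Klein four, or a dihedral or
semidihedral 2-group. We give a short proof of this theorem from Sylow's
theorem, the orthogonality of characters, and elementary facts on $p$-groups.
The main point is that the equations for the Klein four group and the dihedral
group of order 8 give the two halves of the formula for the transfer from a
subgroup of index~2.\par}

\section{Introduction}
A unit of the Burnside ring $B(G)$ of a finite group $G$ is determined by its
numbers of fixed points, which are all equal to $\pm1$. So describing the unit
group $B^\times(G)$ means deciding which families of signs occur. Yoshida
(\cite{yoshida}, Proposition~6.5) answered this by a condition on each of the
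groups $N_G(H)/H$. Bouc (\cite{presentation}, Theorem~3.4) replaced these
conditions by explicit linear equations, attached to sections of $G$ of five
types. His result, which is Theorem~\ref{main} below, amounts to a presentation
of the dual of the biset functor~$B^\times$.

The proof in \cite{presentation} is the only earlier one we know of. It derives
the necessity of the equations from the computation of faithful units
in~\cite{units}. For sufficiency, it starts from Yoshida's criterion and reduces
to 2-groups by Brauer's induction theorem. It then uses the Ritter--Segal
theorem, the Tornehave--Bouc theorem on the kernel of linearization
(\cite{dade}, Corollary~6.16), genetic bases and rational biset functors
(\cite{book}), and the known units for dihedral 2-groups.

The proof given here keeps only Yoshida's criterion, in a form that involves
only sections of prime power order. One has then to show that, on a $p$-group,
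the signs at the cyclic subgroups $\gen{x}$ define a homomorphism, up to a
global sign. This is immediate for odd $p$. For a 2-group with a normal Klein
four subgroup $E$, the equations express this function by means of functions on
smaller groups and a transfer from the centralizer of $E$. The remaining
2-groups are settled by looking at their involutions.

The separate ingredients have been used before. The division of 2-groups into
these two cases goes back to Roquette (\cite{roquette}). Yal\c{c}\i n
(\cite{yalcin}) applied it to units of Burnside rings, and our transfer plays
the part of his multiplicative induction. The use of a dihedral section of
order 8 to move a subgroup into the centralizer of $E$ comes from Bouc
(\cite{dade}, Lemma~6.15); see also Bartel and Dokchitser (\cite{bartel},
Theorem~5.3). Our contribution is the observation that these relations are
needed for cyclic subgroups only, where they form a transfer formula
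(Equation~\ref{key}).

Section 2 fixes notation and recalls two classical lemmas, with their proofs.
Section 3 contains the proof of the theorem, followed by its dual form.

\section{Review of Burnside rings and 2-groups}
All groups are finite, and $x^g$ stands for $g^{-1}xg$.

\npar{Burnside rings.} The ring $B(G)$ has a $\Z$-basis formed by the $G$-sets
$G/H$, one for each conjugacy class of subgroups $H$. Counting $H$-fixed points
gives a ring homomorphism $u\mapsto|u^H|$ from $B(G)$ to $\Z$. The integers
$|u^H|$ are the \emph{marks} of $u$. The mark $|(G/S)^H|$ is zero unless $H$ is
conjugate to a subgroup of $S$, and $|(G/S)^S|=|N_G(S):S|$. Hence $u$ is
determined by its marks, and $u$ is a unit exactly when they are all equal
to~$\pm1$.

We regard $\varphi\in\Hom_\Z(B(G),\F_2)$ as a conjugation invariant function on
subgroups, and write $\varphi(H)$ for $\varphi(G/H)$. The natural injection
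$\imath_G:B^\times(G)\to\Hom_\Z(B(G),\F_2)$ sends $u$ to the function $\varphi$
such that
$$|u^H|=(-1)^{\varphi(H)}\quad\text{for all }H\leq G.$$
A \emph{section} of $G$ is a pair $(T,S)$ with $S\trianglelefteq T\leq G$. The
linear map $\Indinf_{T/S}^G:B(T/S)\to B(G)$ sends $(T/S)/(H/S)$ to $G/H$. Its
transpose is given by
$$(\Defres_{T/S}^G\varphi)(H/S)=\varphi(H)\quad\text{for }S\leq H\leq T.$$

\npar{Affine maps and transfer.} Call a map $\psi:G\to\F_2$ \emph{affine} if it
is the sum of a group homomorphism and a constant. Sums of affine maps are
affine, and an affine map satisfies $\psi(x^2)=\psi(1)$ for all $x$.

Let $C$ be a subgroup of index 2 of $G$, let $g\in G-C$, and let
$\mu:C\to\F_2$ be a homomorphism. The \emph{transfer} of $\mu$ is a
homomorphism $\tau:G\to\F_2$. Computed with the transversal $\{1,g\}$, it reads
\begin{equation}\label{transfer}
\tau(x)=\begin{cases}
\mu(x)+\mu(x^g)&\text{if }x\in C,\\
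\mu(xg)+\mu(g^{-1}x)=\mu(x^2)&\text{if }x\notin C.
\end{cases}
\end{equation}

The next lemma is Yoshida's criterion, with sections of prime power order in
place of the groups $N_G(H)/H$. The proof is the usual one, by the congruences
of Dress (see \cite{tomdieck}, Chapter~1).

\begin{mth}{Lemma}\label{criterion}
A form $\varphi\in\Hom_\Z(B(G),\F_2)$ belongs to the image of $\imath_G$ if and
only if the map $xS\mapsto\varphi(\gen{x}S)$ is affine on $T/S$, for each
section $(T,S)$ of $G$ with $T/S$ of prime power order.
\end{mth}
\pf Let $\varphi=\imath_G(u)$, and write $u=X-Y$ for $G$-sets $X$ and $Y$. The
function $xS\mapsto|u^{\gen{x}S}|$ is the difference of the permutation
characters of $T/S$ on $X^S$ and $Y^S$. Its values are $\pm1$, so it has
norm~1. Up to sign it is therefore an irreducible character, of degree~1. This
says that $xS\mapsto\varphi(\gen{x}S)$ is affine.

Conversely, if these maps are affine, then $f=(-1)^\varphi$ satisfies
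\begin{equation}\label{dress}
\sum_{xS\in T/S}f(\gen{x}S)\equiv0\pmod{|T/S|}
\end{equation}
for all sections of prime power order, the sum being $0$ or $\pm|T/S|$. The
marks of any $G$-set $X$ satisfy these congruences too, by the formula for the
number of orbits of $T/S$ on $X^S$.

Let now $f$ be any nonzero, integer valued, conjugation invariant solution
of~(\ref{dress}), and take $S$ of largest order with $f(S)\neq0$. When $T/S$ is
a Sylow subgroup of $N_G(S)/S$, the sum in~(\ref{dress}) reduces to $f(S)$. So
$f(S)=m|N_G(S):S|$ for an integer $m$. Subtracting the marks of $m\,G/S$ gives
a solution which vanishes on the conjugates of $S$, and agrees with $f$ on all
other subgroups of order at least $|S|$. After finitely many such steps we
reach zero. Hence $(-1)^\varphi$ is the function of marks of an element of
$B(G)$, and this element is a unit.\findemo

\npar{Three families of 2-groups.}\label{families} Each of the following groups
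is generated by a cyclic subgroup $\gen{c}$ of order $2^{n-1}$ and index 2,
with involution $z$, and one more element $t$:
$$\begin{array}{llll}
\text{dihedral }D_{2^n}\ (n\geq3):&t^2=1,&c^t=c^{-1},&\text{so }(tc^i)^2=1;\\
\text{quaternion }Q_{2^n}\ (n\geq3):&t^2=z,&c^t=c^{-1},&\text{so }(tc^i)^2=z;\\
\text{semidihedral }SD_{2^n}\ (n\geq4):&t^2=1,&c^t=c^{-1}z,&\text{so }(tc^i)^2=z^i.
\end{array}$$
The center is $\gen{z}$, and $z$ is a power of every element of order at
least~4. The noncentral involutions of $D_{2^n}$ fill the coset $t\gen{c}$, and
form two conjugacy classes. Those of $SD_{2^n}$ fill half of this coset and
form one class, the other half consisting of elements of order 4. The group
$Q_{2^n}$ has none.

\begin{mth}{Lemma}\label{roquette}
\textup{(\cite{roquette}; \cite{gorenstein}, Theorem 5.4.10)} A 2-group $G$
without a normal Klein four subgroup is cyclic, dihedral, quaternion or
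semidihedral.
\end{mth}
\pf Suppose that $G$ is not cyclic. Take a normal subgroup $E$ of order~4. It is
cyclic, its involution $z$ is central in $G$, and $C=C_G(E)$ has index at
most~2.

If $C$ is not cyclic, a chief series of $G$ through $E$ and $C$ has consecutive
terms $E\leq N<M\leq C$ with $N=\gen{a}$ cyclic and $M$ not cyclic. Let
$b\in M-N$. Then $b^2\in\gen{a^2}$, and $a^b=a^r$ with $r\equiv1\pmod4$, as $b$
centralizes $E$. Since $(ba^i)^2=b^2a^{(r+1)i}$, the set $M-N$ contains exactly
two involutions, say $s$ and $sz$. So the Klein four group $\{1,z,s,sz\}$ is
characteristic in $M$, hence normal in $G$, which is excluded.

Thus $C=\gen{c}$ is cyclic of index 2. An element $t\notin C$ has
$t^2\in\{1,z\}$, since otherwise $E\leq\gen{t^2}$ and $t$ centralizes $E$. The
same holds for $tc$, and $(tc)^2=t^2c^tc$. So $G$ is dihedral if
$t^2=(tc)^2=1$, and quaternion if $t^2=(tc)^2=z$. In the remaining case one of
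$t$, $tc$ is an involution and $c^t=c^{-1}z$. Then $|C|\geq8$, because
$c^t\neq c$, and $G$ is semidihedral.\findemo

\section{The main theorem}
\begin{mth}{Notation}
Following \cite{presentation}, we write $\CR$ for the class of groups $R$ in
the table below, and $\varepsilon_R\in B(R)$ for the element shown there.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
R&\varepsilon_R\\ \hline
C_p\ \ (p\text{ an odd prime})&R/\un-R/R\\
C_4&R/\un-R/Z\\
(C_2)^2&R/\un-R/Z-R/A-R/A'+2\,R/R\\
D_{2^n}\ \ (n\geq3)&(R/I-R/IZ)-(R/J-R/JZ)\\
SD_{2^n}\ \ (n\geq4)&R/I-R/IZ
\end{array}$$
The letters $Z,A,A'$ stand for distinct central subgroups of order 2, and $I,J$
for noncentral subgroups of order 2 which are not conjugate to each other.
\end{mth}

\begin{mth}{Theorem}\label{main}
\textup{(Bouc \cite{presentation})} For a finite group $G$ and a linear form
$\varphi\in\Hom_\Z(B(G),\F_2)$, these two assertions are equivalent:
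\begin{enumerate}
\item $\varphi=\imath_G(u)$ for some $u\in B^\times(G)$.
\item $(\Defres_{T/S}^G\varphi)(\varepsilon_{T/S})=0$ whenever $(T,S)$ is a
section of $G$ with $T/S\in\CR$.
\end{enumerate}
\end{mth}
\pf We call the equality in Assertion 2 the \emph{equation of} $(T,S)$.
Sections of $T/S$ correspond to sections of $G$, so both Assertion 2 and the
condition of Lemma~\ref{criterion} pass from $\varphi$ to
$\Defres_{T/S}^G\varphi$. For $x\in G$ we set
$$\psi(x)=\varphi(\gen{x})\qquad\text{and}\qquad
\theta(x)=\varphi(\gen{x})+\varphi(\gen{x}Z),$$
the second map being defined once a central subgroup $Z$ of order 2 is chosen.
It is a class function, and $\theta(x)=0$ if $Z\leq\gen{x}$.

\medskip\noindent\fbox{$1\Rightarrow2$} By Lemma~\ref{criterion}, we may assume
that $G\in\CR$, and we must show that $\varphi(\varepsilon_G)=0$. The same
lemma shows that $\psi$ and $\theta$ are affine.
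\begin{itemize}
\item If $G\cong C_p$, then $\psi$ is constant, so $\varphi(\un)=\varphi(G)$.
\item If $G=\gen{c}\cong C_4$, then
$\varphi(\varepsilon_G)=\psi(1)+\psi(c^2)=0$.
\item If $G=\{1,a,b,ab\}\cong(C_2)^2$, then
$\varphi(\varepsilon_G)=\psi(1)+\psi(a)+\psi(b)+\psi(ab)=0$.
\item If $G$ is dihedral or semidihedral, take $c$ and $t$ as
in~\ref{families}. Then $\theta(1)=\theta(c^2)=0$ and $\theta(c)=0$. So
$\theta$ is a homomorphism which is constant on $t\gen{c}$. In the dihedral
case, $\varphi(\varepsilon_G)$ is the sum of two values of $\theta$ on this
coset, hence zero. In the semidihedral case it is one such value, and this is
zero because the coset contains an element of order~4.
\end{itemize}

\noindent\fbox{$2\Rightarrow1$} By Lemma~\ref{criterion}, it suffices to prove
the following statement.
\begin{center}
\emph{If $G$ is a $p$-group and $\varphi$ satisfies Assertion 2, then $\psi$ is
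affine.}
\end{center}
If $p$ is odd, the equations along a composition series of a subgroup $H$ give
$\varphi(H)=\varphi(\un)$, so $\psi$ is constant.

For $p=2$ we use induction on $|G|$. Every map on a group of order at most 2 is
affine, so let $|G|\geq4$. By induction, $x\mapsto\varphi(\gen{x}S)$ is affine
on $T$ for every section $(T,S)$ with $S\neq\un$. In particular $\psi+\theta$
is affine, and it is enough to show that $\theta$ is affine for one choice
of~$Z$.

\medskip\noindent\emph{Case 1: $G$ has no normal Klein four subgroup.} By
Lemma~\ref{roquette}, the group $G$ is cyclic or one of the groups
of~\ref{families}. There is a single choice for $Z$. It lies in a cyclic
subgroup $T$ of order 4, and the equation of $(T,\un)$ is $\theta(1)=0$. So
$\theta$ vanishes outside the set of noncentral involutions. If $G$ is cyclic
or quaternion, this set is empty. If $G$ is semidihedral, the equation of
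$(G,\un)$ says that $\theta$ vanishes there as well. If $G$ is dihedral, this
set is the complement of a subgroup of index 2, and the equation of $(G,\un)$
says that $\theta$ is constant on it. In each case $\theta$ is a homomorphism.

\medskip\noindent\emph{Case 2: $G$ has a normal Klein four subgroup $E$.} Let
$Z,A,A'$ be the subgroups of order 2 of $E$, with $Z$ central in $G$. The group
$C=C_G(E)$ has index at most 2, and the elements outside $C$ exchange $A$
and~$A'$. By induction, the maps
$$\lambda(x)=\varphi(\gen{x}A)+\varphi(\gen{x}E)\qquad\text{and}\qquad
\lambda'(x)=\varphi(\gen{x}A')+\varphi(\gen{x}E)$$
are affine on $C$. We claim that
\begin{equation}\label{key}
\theta(x)=\begin{cases}
\lambda(x)+\lambda'(x)&\text{if }x\in C,\\
\lambda(x^2)&\text{if }x\notin C.
\end{cases}
\end{equation}
Put $X=\gen{x}$. For $x\in C$, the claim reads
$$\varphi(X)+\varphi(XZ)+\varphi(XA)+\varphi(XA')=0.$$
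If $X\cap E=\un$, this is the equation of the Klein four section $(XE,X)$. If
not, one of $XZ,XA,XA'$ is equal to $X$ and the other two are equal to $XE$, so
the terms cancel in pairs.

For $x\notin C$, put $Y=\gen{x^2}=X\cap C$. The claim reads
$$\varphi(X)+\varphi(XZ)=\varphi(YA)+\varphi(YAZ).$$
If $X\cap E\neq\un$, then $X\cap E=Z$, as $x$ centralizes this intersection. So
$Z\leq Y$, and both sides vanish. If $X\cap E=\un$, then $XE/Y$ is the
semidirect product of $E$ by a group of order 2 exchanging $A$ and $A'$ (note
that $Y$ is central in $XE$). It is thus dihedral of order 8, with center
$YZ/Y$. Its subgroups $I=X/Y$ and $J=YA/Y$ are noncentral of order 2. They are
not conjugate, since only $J$ lies in the normal subgroup $YE/Y$. So the claim
is the equation of $(XE,Y)$. This proves~(\ref{key}).

If $C=G$, then $\theta=\lambda+\lambda'$ is affine. Otherwise let $g\in G-C$.
Since $\varphi$ is invariant under conjugation, we have
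$\lambda'(x)=\lambda(x^g)$ for $x\in C$. Let $\tau$ be the transfer of the
homomorphism $\mu=\lambda+\lambda(1)$. Comparing (\ref{key})
with~(\ref{transfer}), we see that $\theta+\tau$ is zero on $C$, and equal to
$\lambda(1)$ outside $C$. Hence $\theta+\tau$ is a homomorphism, and so
is~$\theta$.\findemo

We finish with the dual form of the theorem, deduced as in
\cite{presentation}. Let $\jmath_G:\F_2B(G)\to\Hom_{\F_2}(B^\times(G),\F_2)$ be
the transpose of $\imath_G$, and let $\overline{\varepsilon}_R$ be the
reduction of $\varepsilon_R$ modulo 2. The maps $\imath_G$ commute with the
action of bisets (\cite{units}, Proposition~7.2), so the kernels $L(G)$ of the
maps $\jmath_G$ form a biset subfunctor $L$ of $\F_2B$. This fact is used only
in the second assertion below.

\begin{mth}{Corollary}
\textup{(Bouc \cite{presentation})}
\begin{enumerate}
\item The space $L(G)$ is spanned by the elements
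$\Indinf_{T/S}^G\overline{\varepsilon}_{T/S}$ with $T/S\in\CR$.
\item The functor $L$ is generated by the elements $\overline{\varepsilon}_R$
for $R=C_p$ ($p$ an odd prime), $R=C_4$, and $R=SD_{2^n}$ ($n\geq4$).
\end{enumerate}
\end{mth}
\pf By Theorem~\ref{main}, the two spaces in Assertion 1 have the same
annihilator, namely the image of $\imath_G$. So they are equal.

For Assertion 2, it remains to obtain the dihedral and Klein four elements by
restriction. Let $D$ be the dihedral subgroup of index 2 of $R=SD_{2^n}$, and
let $g\in R-D$. Then $\Res_D^R(R/H)=D/H+D/H^g$ for $H\leq D$. The subgroups $I$
and $I^g$ are not conjugate in $D$, since $N_R(I)=IZ\leq D$. Hence
$\Res_D^R\overline{\varepsilon}_R=\overline{\varepsilon}_D$. Next let $R=D_8$
and $E=IZ$, and let $I'$ be the other conjugate of $I$. The sets $R/I$, $R/IZ$,
$R/J$, $R/JZ$ restrict to $E/I+E/I'$, $2\,E/E$, $E/\un$, $E/Z$ respectively.
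Hence $\Res_E^R\overline{\varepsilon}_R=\overline{\varepsilon}_E$.\findemo

\end{document}
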